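\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\kw[1]{\mathtt{#1}}
\newcommand\unitT{\kw{unit}}
\newcommand\intT{\kw{int}}
\newcommand\U{\kw{U}}
\newcommand\F{\kw{F}}
\newcommand\Vt{\kw{V}}
\newcommand\FV{\kw{FVunit}}
\newcommand\ctau{{\underline\tau}}
\newcommand\rec{\mathop{\kw{rec}}\nolimits}
\newcommand\produce{\mathop{\kw{produce}}\nolimits}
\newcommand\ret{\mathop{\kw{ret}}\nolimits}
\newcommand\thunk{\mathop{\kw{thunk}}\nolimits}
\newcommand\force{\mathop{\kw{force}}\nolimits}
\newcommand\suc{\mathop{\kw{succ}}\nolimits}
\newcommand\pred{\mathop{\kw{pred}}\nolimits}
\newcommand\abort{\kw{abort}}
\newcommand\ifz[3]{\kw{ifz}\;#1\;#2\;#3}
\newcommand\pifz[3]{\kw{pifz}\;#1\;#2\;#3}
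\newcommand\pto[3]{#1\;\kw{to}\;#2\;\kw{in}\;#3}
\newcommand\dobind[3]{\kw{do}\;#1\leftarrow #2;\,#3}
\newcommand\tester[1]{{\bigcirc_{>#1}}}
\newcommand\hole{\_\,}
\newcommand\star@{}
\newcommand\tick{{\underline{*}}}
\newcommand\Eval[1]{\llbracket #1\rrbracket}
\newcommand\upc{{\uparrow}}
\newcommand\vp{\mathbin{\downarrow}}
\newcommand\rel{\mathrel{\triangleleft}}
\newcommand\Val{\mathbf V_{\leq 1}}
\newcommand\Smyth{\mathcal Q^\top_\bot}
\newcommand\Sierp{\mathbb S}
\newcommand\rat{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\CBPV{\mathrm{CBPV}(\kw D,\kw P)}

\title{A Short Proof of Full Abstraction for Probabilistic and
  Non-Deterministic Call-by-Push-Value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Goubault-Larrecq has shown that a call-by-push-value language with
  probabilistic and demonic choice has an inequationally fully
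  abstract semantics in continuous dcpos, provided it contains
  parallel if and statistical termination testers.  We give a short,
  self-contained proof of that theorem.  Evaluation contexts denote
  $[0,1]$-valued maps that preserve the choice operations of their
  type, and we base both soundness and adequacy on this fact.  Full
  abstraction and the context lemma then come out of a single
  induction on types, which shows that those maps generate the Scott
  topology.  We also show that neither of the two primitives can be
  omitted.  For parallel if in the presence of testers, this had been
  left open.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Can programs observe every distinction made by a domain-theoretic
model of higher-order probabilistic computation?  Goubault-Larrecq
\cite{GL19} obtained a positive answer for the language
$\CBPV+\kw{pifz}+\bigcirc$, a version of Levy's call-by-push-value
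\cite{Levy99} with demonic choice, probabilistic choice, parallel if
and statistical termination testers.  At every value type, the
contextual preorder, the applicative preorder and the order of the
model coincide.

The proof in \cite{GL19} is long.  Soundness rests on a stratification
of types by rank.  Adequacy uses a logical relation whose clauses
change shape from one type former to the next.  The two operational
preorders are identified by a further argument.  Finally, a basis of
definable elements and a subbase of definable open sets are built at
each type.  This last step needs a normal form for step functions,
encodings of parallel case statements, and a description of the Scott
topology of each function space and powerdomain.

We prove the same theorem with less.  The first simplification is to
record only one property of the denotation of an evaluation context:
it is a strict continuous map to $[0,1]$ that preserves the choice
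operations of its type.  We call such maps \emph{observers}.  They
make soundness immediate.  They also give a logical relation with the
same definition at all types, for which one lemma handles all the
destructors.

The second simplification is to prove just one statement by induction
on types:
\begin{quote}
  every Scott-open neighborhood of a point $a$ contains a definable
  element $d$ such that finitely many tests by evaluation contexts,
  all passed by $a$, force a point to lie above $d$.
\end{quote}
Since the tests are evaluation contexts, no separate context lemma is
needed.  Since $d$ only has to be found inside a given open set, we
may use undefinable elements as parameters and replace them at the
end, one at a time.  At function types, this reduces definability to
one binary tree of parallel conditionals.  The induction never
mentions the way-below relation.  Beyond the construction of the
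model, its only external input is Jones's theorem that simple
valuations approximate all valuations.  No result of \cite{GL19} is
assumed.

\paragraph{Outline}

Section~\ref{sec:related} discusses earlier work, and
Section~\ref{sec:prelim} lists the domain theory we rely on.
Section~\ref{sec:language} recalls the language.  Soundness and
adequacy are proved in Sections~\ref{sec:soundness}
and~\ref{sec:adequacy}.  Section~\ref{sec:failure} shows that both
extra primitives are needed; nothing else depends on it.  The main
result, Theorem~\ref{thm:fa}, is proved in Section~\ref{sec:fa}, and
Section~\ref{sec:conclusion} concludes.

\section{Related Work}
\label{sec:related}

The language, its two semantics and the main theorem are due to
Goubault-Larrecq \cite{GL19}, and we know of no other proof of the
theorem.  We keep his strategy of treating definable elements and
definable open sets together, and his word ``describable'' for the
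inductive invariant.  Our tests at the two powerdomain types are
essentially his.  Statistical termination testers already occur in his
work on angelic choice \cite{GL15}.

Proving full abstraction by defining approximants with a parallel
conditional goes back to Plotkin \cite{Plotkin77}, and our decision
tree is in that tradition.  Approximating a point by the elements
whose upward closure is a neighborhood of it is the standard
topological view of continuity; see Ern\'e \cite{Erne91}.  The
neighborhoods we use at valuation types come from the usual argument
that the Scott and weak topologies agree, a result of Kirch
\cite{Kirch93} (see also \cite{Tix95}).

Our logical relation is defined by biorthogonality, as in work by
Pitts \cite{Pitts00}, Lindley and Stark \cite{LS05}, Katsumata
\cite{Katsumata05}, and Benton and Hur \cite{BH09}.  The relation of
\cite{GL19} does the same at the two powerdomain types.  Logical
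relations are also a classical tool for non-definability
\cite{Sieber92}, and are used in that way in \cite{GL19}.  Our result
that testers cannot replace parallel if is analogous to Abramsky's
separation of parallel convergence from parallel or
\cite[Chapter~6]{Abramsky87}.

Ehrhard and Tasson \cite{ET19} prove full abstraction for a different
probabilistic call-by-push-value language, in probabilistic coherence
spaces.  The language of \cite{GL19} was designed to avoid the
Jung--Tix problem \cite{JT98}.  Recent preprints give solutions to
that problem \cite{CKL26,XSZ26}; we do not use them.

\section{Preliminaries}
\label{sec:prelim}

Our general references are \cite{GHKLMS03,GL13}.  Unless another
topology is named, ``open'' and ``continuous'' refer to the Scott
topology.  In a dcpo, $a \leq a'$ holds if and only if every open set
that contains $a$ contains $a'$.  We write $\upc A$ for the upward
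closure of $A$, and $\chi_U$ for the characteristic map of $U$.  A map
is \emph{strict} if it preserves $\bot$.  A \emph{domain} will mean a
pointed continuous dcpo that is coherent, namely one in which compact
saturated (i.e., upward closed) sets are closed under binary
intersections.  Continuous lattices are domains, and so are finite
products of domains.  Below, $X$ and $Y$ are domains and $L$ is a
continuous lattice.

\paragraph{Functions}
The continuous maps from $X$ to $L$ form a continuous lattice
$[X \to L]$, where directed suprema, finite suprema and finite infima
are pointwise.  Binary infimum is continuous on $L$.

\paragraph{Valuations}
A \emph{subprobability valuation} on $X$ is a strict, modular,
continuous map from the open sets of $X$ to $[0,1]$.  Ordered
pointwise, these form a domain $\Val X$ \cite{Jones90,JT98,AMJK04}.
Every element of $\Val X$ is a directed supremum of \emph{simple}
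valuations $\sum_{i=1}^n r_i\delta_{a_i}$, where $\delta_a$ is the
Dirac mass at $a$ \cite[Theorem~5.2]{Jones90}.  For a continuous
$f \colon X \to \Val Y$, put $f^\dagger(\nu)(U) = \int f(a)(U)\,d\nu(a)$.
This is continuous in $f$ and $\nu$, linear in $\nu$, and
$f^\dagger(\delta_a) = f(a)$ \cite{Jones90}.

\paragraph{Compact sets}
The compact saturated subsets of $X$, including $\emptyset$, form a
continuous lattice under reverse inclusion.  Binary infima are unions,
and directed suprema are intersections.  An open set that contains
such a directed intersection contains one of its members
(well-filteredness).  Adding a new least element $\bot$ gives a
continuous lattice $\Smyth X$, whose top is $\emptyset$.  For a
continuous $f \colon X \to L$, define $f^* \colon \Smyth X \to L$ by
\[
  f^*(\bot) = \bot, \qquad
  f^*(Q) = \bigwedge_{a \in Q} f(a) \quad (Q \neq \bot).
\]
Clearly $f^*$ is strict, preserves finite infima (including the top),
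and $f^*(\upc a) = f(a)$.  Moreover $f^*(Q)$ is continuous in $f$ and
in $Q$.  Indeed, let $Q \neq \bot$ and let $c$ be way below $f^*(Q)$,
so that $Q \subseteq f^{-1}\{c' \mid c \ll c'\}$.  If $f$, resp.\ $Q$,
is a directed supremum, then by compactness, resp.\ well-filteredness,
this inclusion already holds for a member of the family.  The value at
that member is then above $c$.

\section{The Language $\CBPV+\kw{pifz}+\bigcirc$}
\label{sec:language}

The definitions in this section are those of \cite{GL19}.

\subsection{Types and their Semantics}

Value types $\sigma,\tau$ and computation types $\ctau$ are generated by
\[
  \sigma,\tau ::= \unitT \mid \intT \mid \sigma\times\tau \mid \U\ctau
  \mid \Vt\sigma,
  \qquad
  \ctau ::= \F\sigma \mid \sigma\to\ctau,
\]
and $T$ ranges over both kinds.  Let $\Eval\unitT$ be
$\Sierp = \{\bot<\top\}$, let $\Eval\intT$ be the flat domain
$\Z_\bot$, and put
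\begin{gather*}
  \Eval{\sigma\times\tau} = \Eval\sigma\times\Eval\tau, \qquad
  \Eval{\U\ctau} = \Eval\ctau, \qquad
  \Eval{\Vt\sigma} = \Val\Eval\sigma, \\
  \Eval{\F\sigma} = \Smyth\Eval\sigma, \qquad
  \Eval{\sigma\to\ctau} = [\Eval\sigma\to\Eval\ctau].
\end{gather*}
By Section~\ref{sec:prelim}, all types denote domains, and computation
types denote continuous lattices.  Throughout,
$h \colon \Val\Sierp \to [0,1]$ is the map $h(\nu) = \nu(\{\top\})$.

\subsection{Syntax and Denotational Semantics}

Variables have value types.  Figure~\ref{fig:terms} lists the terms
$M$, with their types and their values $\Eval M\rho$, which are
continuous in the environment $\rho$.  We write $\Eval{x.N}\rho$ for
the map $a \mapsto \Eval N\rho[x\mapsto a]$.  We omit $\rho$ in the
figure, and also for \emph{ground} terms, those without free
variables.  The clause for $\tester b M$ is stated in \cite{GL19} as
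``$\Eval M\rho \neq \bot$ and $h(\nu)>b$ for all $\nu\in\Eval M\rho$''.
This is equivalent to ours, since $0<b<1$ and $h$ attains its infimum
on every non-empty compact set.

\begin{figure}[t]
  \centering\footnotesize
  \renewcommand\arraystretch{1.2}
  \begin{tabular}{@{}llp{0.38\textwidth}@{}}
    Term & Provided that & Value \\ \hline
    $x_\sigma : \sigma$ & & $\rho(x_\sigma)$ \\
    $\tick : \unitT$, \ $\underline n : \intT$ & $n\in\Z$ & $\top$, \ $n$ \\
    $\suc M, \pred M : \intT$ & $M:\intT$
      & $\Eval M\pm1$, where $\bot\pm1=\bot$ \\
    $M;N : T$ & $M:\unitT$, $N:T$
      & $\Eval N$ if $\Eval M=\top$, else $\bot$ \\
    $\ifz MNP : T$ & $M:\intT$, $N,P:T$
      & $\bot$ if $\Eval M=\bot$, $\Eval N$ if $\Eval M=0$, else $\Eval P$ \\
    $\langle M,N\rangle : \sigma\times\tau$ & $M:\sigma$, $N:\tau$
      & $(\Eval M,\Eval N)$ \\
    $\pi_i M : \sigma_i$ & $M:\sigma_1\times\sigma_2$
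      & component $i$ of $\Eval M$ \\
    $\lambda x_\sigma.M : \sigma\to\ctau$ & $M:\ctau$ & $\Eval{x.M}$ \\
    $MN : \ctau$ & $M:\sigma\to\ctau$, $N:\sigma$ & $\Eval M(\Eval N)$ \\
    $\thunk M : \U\ctau$ & $M:\ctau$ & $\Eval M$ \\
    $\force M : \ctau$ & $M:\U\ctau$ & $\Eval M$ \\
    $\rec x_\sigma.M : \sigma$ & $M:\sigma$
      & least fixed point of $\Eval{x.M}$ \\
    $\ret M : \Vt\sigma$ & $M:\sigma$ & $\delta_{\Eval M}$ \\
    $\dobind{x_\sigma}MN : \Vt\tau$ & $M:\Vt\sigma$, $N:\Vt\tau$
      & $\Eval{x.N}^\dagger(\Eval M)$ \\
    $M\oplus N : \Vt\sigma$ & $M,N:\Vt\sigma$
      & $\frac12(\Eval M+\Eval N)$ \\
    $\produce M : \F\sigma$ & $M:\sigma$ & $\upc\Eval M$ \\
    $\pto M{x_\sigma}N : \F\tau$ & $M:\F\sigma$, $N:\F\tau$
      & $\Eval{x.N}^*(\Eval M)$ \\
    $M\owedge N : \F\sigma$ & $M,N:\F\sigma$ & $\Eval M\wedge\Eval N$ \\
    $\abort : \F\sigma$ & & $\emptyset$ \\
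    $\pifz MNP : \F\sigma$ & $M:\intT$, $N,P:\F\sigma$
      & $\Eval N\wedge\Eval P$ if $\Eval M=\bot$, else $\Eval{\ifz MNP}$ \\
    $\tester bM : \unitT$ & $M:\FV$, $b\in\rat\cap(0,1)$
      & $\top$ if $h^*(\Eval M)>b$, else $\bot$
  \end{tabular}
  \caption{Terms and their values}
  \label{fig:terms}
\end{figure}

We write $\Omega$ for $\rec x.x$ at value types, and for
$\force(\rec x.x)$ at computation types; its value is $\bot$.  At
function types, $\pifz MNP$ abbreviates
$\lambda z.\,\pifz M{(Nz)}{(Pz)}$ with $z$ fresh.  As binary infima
are pointwise, the clause for $\kw{pifz}$ in Figure~\ref{fig:terms}
then holds at all computation types.

\subsection{Operational Semantics}

The \emph{elementary contexts} $E$ are those in the first column of
Figure~\ref{fig:contract}.  Each has a hole type and a result type.
The \emph{initial contexts} are $[\hole]$, $[\produce\hole]$ and
$[\produce\ret\hole]$, with hole types $\FV$, $\Vt\unitT$ and
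$\unitT$.  A \emph{context at $T$} is a well-typed list
$C = E_0E_1\cdots E_n$ whose last hole has type $T$, where $E_0$ is
initial and the other $E_i$ are elementary.  For $M:T$, the term
$C[M] = E_0[E_1[\cdots E_n[M]\cdots]]$ has type $\FV$, and the pair
$C\cdot M$ is a \emph{configuration}.  All our contexts $C$ and
configurations are ground.

\begin{figure}[t]
  \[
    \begin{array}{l@{\qquad}l@{\qquad}l}
      E & K & R \\ \hline
      {[\hole N]} & \lambda x.M & M[x:=N] \\
      {[\force\hole]} & \thunk M & M \\
      {[\pi_i\hole]} & \langle M_1,M_2\rangle & M_i \\
      {[\suc\hole],\ [\pred\hole]} & \underline n
        & \underline{n+1},\ \underline{n-1} \\
      {[\ifz\hole NP]} & \underline n & N \text{ if } n=0,\text{ else } P \\
      {[\hole;N]} & \tick & N \\
      {[\dobind x\hole N]} & \ret M & N[x:=M] \\
      {[\pto\hole xN]} & \produce M & N[x:=M]
    \end{array}
  \]
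  \caption{Elementary contexts and contractions $CE\cdot K\to C\cdot R$}
  \label{fig:contract}
\end{figure}

The rewrite rules are the contractions of Figure~\ref{fig:contract},
together with:
\begin{align*}
  C\cdot E[M] &\to CE\cdot M \qquad (E \text{ elementary}), \\
  C\cdot\rec x.M &\to C\cdot M[x:=\rec x.M], \\
  [\hole]\cdot\produce M &\to [\produce\hole]\cdot M, \\
  [\produce\hole]\cdot\ret M &\to [\produce\ret\hole]\cdot M.
\end{align*}
Judgments $C\cdot M\vp r$, for $r\in\rat\cap[0,1)$, are derived from
the axioms $C\cdot M\vp0$, \ $[\produce\ret\hole]\cdot\tick\vp r$ and
$C\cdot\abort\vp r$ by the rules:
\begin{gather*}
  \frac{C\cdot M\to C'\cdot M' \quad C'\cdot M'\vp r}{C\cdot M\vp r}
  \qquad
  \frac{[\hole]\cdot M\vp b \quad C\cdot\tick\vp r}{C\cdot\tester bM\vp r}
  \\[1ex]
  \frac{C\cdot M\vp r \quad C\cdot N\vp s}{C\cdot M\oplus N\vp(r+s)/2}
  \qquad
  \frac{C\cdot M\vp r \quad C\cdot N\vp r}{C\cdot M\owedge N\vp r}
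  \\[1ex]
  \frac{C\cdot\ifz MNP\vp r}{C\cdot\pifz MNP\vp r}
  \qquad
  \frac{C\cdot N\vp r \quad C\cdot P\vp r}{C\cdot\pifz MNP\vp r}
\end{gather*}
Let $\Pr(C\cdot M)$ be the supremum of those $r$ for which
$C\cdot M\vp r$ is derivable.

\begin{definition}
  Let $M,N$ be ground terms of value type $\tau$.  The
  \emph{contextual preorder} $M\precsim_\tau N$ holds if
  $\Pr(C\cdot M)\leq\Pr(C\cdot N)$ for all contexts $C$ at $\tau$.
  The \emph{applicative preorder} $M\precsim^{app}_\tau N$ holds if
  $\Pr([\hole]\cdot PM)\leq\Pr([\hole]\cdot PN)$ for all ground
  $P:\tau\to\FV$.
\end{definition}

The next lemma is all we need to know about derivations.

\begin{lemma}
  \label{lem:least}
  $\Pr$ is the least map $p$ from configurations to $[0,1]$ such that:
  \begin{enumerate}
  \item[(P1)] $p(C\cdot M)\geq p(C'\cdot M')$ if $C\cdot M\to C'\cdot M'$;
  \item[(P2)] $p([\produce\ret\hole]\cdot\tick)=1$ and $p(C\cdot\abort)=1$;
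  \item[(P3)] $p(C\cdot M\oplus N)\geq\frac12(p(C\cdot M)+p(C\cdot N))$;
  \item[(P4)] $p(C\cdot M\owedge N)\geq\min(p(C\cdot M),p(C\cdot N))$;
  \item[(P5)] $p(C\cdot\pifz MNP)$ is at least $p(C\cdot\ifz MNP)$,
    and at least $\min(p(C\cdot N),p(C\cdot P))$;
  \item[(P6)] $p(C\cdot\tester bM)\geq p(C\cdot\tick)$ if
    $p([\hole]\cdot M)>b$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  A derivation remains one if we multiply its bounds by a rational in
  $[0,1]$, leaving the derivations of the premises
  $[\hole]\cdot M\vp b$ of the $\bigcirc$ rule untouched.  So
  $C\cdot M\vp r$ is derivable for every rational $r$ with
  $0\leq r<\Pr(C\cdot M)$, and each of (P1)--(P6) for $\Pr$ follows
  from the corresponding rules.

  If $p$ satisfies (P1)--(P6), induction on derivations shows that
  $C\cdot M\vp r$ implies $r=0$ or $r<p(C\cdot M)$.  In the $\bigcirc$
  rule we have $b>0$, so the left premise gives $b<p([\hole]\cdot M)$
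  and (P6) applies.  Hence $\Pr\leq p$.
\end{proof}

\section{Soundness}
\label{sec:soundness}

\begin{definition}
  An \emph{observer} at $T$ is a strict continuous map
  $k\colon\Eval T\to[0,1]$ such that:
  \begin{itemize}
  \item if $T=\Vt\sigma$, then
    $k(\frac12(\mu+\nu))=\frac12(k(\mu)+k(\nu))$;
  \item if $T=\F\sigma$, then $k(\emptyset)=1$ and
    $k(Q\wedge Q')=\min(k(Q),k(Q'))$.
  \end{itemize}
\end{definition}

For each elementary context $E$, Figure~\ref{fig:terms} gives a
continuous map $\Eval E\rho$ such that
$\Eval{E[M]}\rho=\Eval E\rho(\Eval M\rho)$.

\begin{lemma}
  \label{lem:obs}
  If $k$ is an observer at the result type of $E$, then
  $k\circ\Eval E\rho$ is an observer at its hole type.
\end{lemma}
\begin{proof}
  Each $\Eval E\rho$ is strict.  If the hole type is $\Vt\sigma$, then
  $E$ is a $\kw{do}$ context, its result type is some $\Vt\tau$, and
  $\Eval E\rho$ is a linear map $f^\dagger$.  If the hole type is
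  $\F\sigma$, then $E$ is a $\kw{to}$ context, its result type is some
  $\F\tau$, and $\Eval E\rho$ is a map $f^*$, which preserves finite
  infima.
\end{proof}

Every context $C$ therefore defines an observer $k_C$, by
\[
  k_{[\hole]}=h^*, \qquad k_{[\produce\hole]}=h, \qquad
  k_{[\produce\ret\hole]}=\chi_{\{\top\}}, \qquad
  k_{CE}=k_C\circ\Eval E.
\]
Since $h^*(\upc\nu)=h(\nu)$ and $h(\delta_a)=\chi_{\{\top\}}(a)$, we
have
\begin{equation}
  \label{eq:kC}
  k_C(\Eval M\rho)=h^*(\Eval{C[M]}\rho).
\end{equation}

\begin{proposition}[Soundness]
  \label{prop:sound}
  $\Pr(C\cdot M)\leq k_C(\Eval M)$ for every configuration $C\cdot M$.
\end{proposition}
\begin{proof}
  By Lemma~\ref{lem:least}, it suffices to check (P1)--(P6) for
  $p(C\cdot M)=k_C(\Eval M)$.  Rewriting preserves $\Eval{C[M]}$, by
  the usual substitution lemma, the fixed point equation, and the
  equalities $f^\dagger(\delta_a)=f(a)$ and $f^*(\upc a)=f(a)$.  With
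  (\ref{eq:kC}) this gives (P1).  Properties (P2)--(P4) hold because
  $\chi_{\{\top\}}(\top)=1$ and $k_C$ is an observer.  For (P5),
  $\Eval{\pifz MNP}$ is above both $\Eval{\ifz MNP}$ and
  $\Eval N\wedge\Eval P$.  The hypothesis of (P6) says that
  $\Eval{\tester bM}=\top$.
\end{proof}

\section{Adequacy}
\label{sec:adequacy}

We define three notions together, by induction on the type $T$.
\begin{enumerate}
\item The \emph{canonical pairs} $(a,K)$ consist of an element
  $a\in\Eval T$ and a ground term $K:T$.  According to the form of
  $T$, they are:
  \begin{itemize}
  \item $(\top,\tick)$, and $(n,\underline n)$ for $n\in\Z$;
  \item $((a_1,a_2),\langle M_1,M_2\rangle)$, where $a_1\rel M_1$ and
    $a_2\rel M_2$;
  \item $(a,\thunk M)$, $(\delta_a,\ret M)$ and $(\upc a,\produce M)$,
    where $a\rel M$;
  \item $(f,\lambda x.M)$, where $f(a)\rel M[x:=N]$ whenever $a\rel N$.
  \end{itemize}
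\item A \emph{test} $(k,C)$ consists of an observer and a context at
  $T$ such that $k(a)\leq\Pr(C\cdot K)$ for all canonical pairs
  $(a,K)$.
\item For $a\in\Eval T$ and ground $M:T$, we put $a\rel M$ if
  $k(a)\leq\Pr(C\cdot M)$ for all tests $(k,C)$.
\end{enumerate}
Canonical pairs are related by $\rel$.  Since observers are strict and
continuous, the set $\{a\mid a\rel M\}$ contains $\bot$ and is closed
under directed suprema.

\begin{lemma}
  \label{lem:initial}
  For each initial context $C$, the pair $(k_C,C)$ is a test.
\end{lemma}
\begin{proof}
  For $[\produce\ret\hole]$ this is (P2).  Hence, by (P1), $a\rel M$
  at $\unitT$ implies
  \[
    h(\delta_a)=\chi_{\{\top\}}(a)\leq\Pr([\produce\ret\hole]\cdot M)
    \leq\Pr([\produce\hole]\cdot\ret M),
  \]
  which is the claim for $[\produce\hole]$.  In turn, $\nu\rel M$ at
  $\Vt\unitT$ implies
  $h^*(\upc\nu)=h(\nu)\leq\Pr([\produce\hole]\cdot M)
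  \leq\Pr([\hole]\cdot\produce M)$.
\end{proof}

Let $\theta$ be a substitution of ground terms for finitely many
variables.  We write $\rho\rel\theta$ if $\rho(x)\rel x\theta$ for
each of those variables, and we always assume that they include the
free variables of the term or context that $\theta$ is applied to.  A
term $M$ is \emph{valid} if $\Eval M\rho\rel M\theta$ whenever
$\rho\rel\theta$.  For valid $N$, extending $\rho$ and $\theta$ at a
bound variable $x$ shows that
\begin{equation}
  \label{eq:ext}
  \rho\rel\theta \text{ and } a\rel M \quad\text{imply}\quad
  \Eval{x.N}\rho\,(a)\rel N\theta[x:=M].
\end{equation}

\begin{lemma}
  \label{lem:frame}
  Let $E$ be an elementary context whose component terms are valid,
  and let $\rho\rel\theta$.  If $(k,C)$ is a test at the result type
  of $E$, then $(k\circ\Eval E\rho,\,C(E\theta))$ is a test at its
  hole type.  Consequently, $E[M]$ is valid whenever $M$ is.
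\end{lemma}
\begin{proof}
  The map $k\circ\Eval E\rho$ is an observer by Lemma~\ref{lem:obs}.
  Let $(a,K)$ be canonical at the hole type.  Then
  $C(E\theta)\cdot K\to C\cdot R$ by a row of
  Figure~\ref{fig:contract}, and we claim that $\Eval E\rho(a)\rel R$.
  For $\force$ and $\pi_i$, this is the definition of canonical pairs.
  For $[\hole N]$, it is that definition applied to
  $\Eval N\rho\rel N\theta$.  For $\suc$ and $\pred$, the pair
  $(\Eval E\rho(a),R)$ is canonical.  For $\kw{ifz}$ and sequencing,
  it is the validity of the selected branch.  For $\kw{do}$ and
  $\kw{to}$, it is (\ref{eq:ext}), since
  $f^\dagger(\delta_{a'})=f(a')$ and $f^*(\upc a')=f(a')$.  Therefore
  $k(\Eval E\rho(a))\leq\Pr(C\cdot R)\leq\Pr(C(E\theta)\cdot K)$, by
  (P1).

  If $M$ is valid, this test and (P1) give
  $k(\Eval{E[M]}\rho)\leq\Pr(C(E\theta)\cdot M\theta)
  \leq\Pr(C\cdot E[M]\theta)$.
\end{proof}

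\begin{proposition}
  \label{prop:valid}
  Every term is valid.
\end{proposition}
\begin{proof}
  We use induction on terms, with $\rho\rel\theta$.  Variables are
  valid by definition.  For $\tick$, $\underline n$, pairs, $\thunk$,
  $\ret$, $\produce$ and $\lambda$, the induction hypothesis shows
  that the value and the substituted term form a canonical pair (use
  (\ref{eq:ext}) for $\lambda$).  Terms $E[M]$ are covered by
  Lemma~\ref{lem:frame}.

  For $\rec x.M$, let $R=(\rec x.M)\theta$ and $f=\Eval{x.M}\rho$.  If
  $a\rel R$, then $f(a)\rel M\theta[x:=R]$ by (\ref{eq:ext}), so
  $f(a)\rel R$ by (P1).  Thus $f^n(\bot)\rel R$ for all $n$, and we
  pass to the supremum.

  In the remaining cases, fix a test $(k,C)$.  The cases of $\abort$,
  $\oplus$ and $\owedge$ follow from the equations defining observers,
  the induction hypothesis and (P2)--(P4).  For instance,
  \[
    k(\Eval{M\owedge N}\rho)=\min(k(\Eval M\rho),k(\Eval N\rho))
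    \leq\Pr(C\cdot(M\owedge N)\theta).
  \]
  The value of $\pifz MNP$ is either $\Eval N\rho\wedge\Eval P\rho$,
  which is treated in the same way using (P5), or the value of
  $\ifz MNP$.  The latter term is valid by Lemma~\ref{lem:frame}, and
  (P5) applies again.  Finally, if $\Eval{\tester bM}\rho$ is not
  $\bot$, then $b<h^*(\Eval M\rho)\leq\Pr([\hole]\cdot M\theta)$ by
  the induction hypothesis and Lemma~\ref{lem:initial}.  So
  $k(\top)\leq\Pr(C\cdot\tick)\leq\Pr(C\cdot\tester bM\theta)$, by
  (P6).
\end{proof}

\begin{proposition}[Adequacy]
  \label{prop:adeq}
  $\Pr(C\cdot M)=k_C(\Eval M)$ for every configuration $C\cdot M$.
\end{proposition}
\begin{proof}
  All terms are valid, so $(k_C,C)$ is a test by
  Lemmas~\ref{lem:initial} and~\ref{lem:frame} and induction on the
  length of $C$.  As $\Eval M\rel M$, we get
  $k_C(\Eval M)\leq\Pr(C\cdot M)$.  Proposition~\ref{prop:sound} is
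  the other inequality.
\end{proof}

\section{The Failure of Full Abstraction in the Sublanguages}
\label{sec:failure}

We treat the two sublanguages $\CBPV+\kw{pifz}$ (no testers) and
$\CBPV+\bigcirc$ (no parallel if) together.  Each has its own
contextual preorder, defined from its own contexts.  Derivations never
leave a sublanguage, so Proposition~\ref{prop:adeq} applies to both.

In a pointed dcpo, let $a\approx a'$ mean ``$a=a'$'' for the first
language, and ``$a=a'$ or $a=\bot$ or $a'=\bot$'' for the second.  The
relation $\approx$ is closed under directed suprema, and on $[0,1]$
under componentwise minima.  Define $\sim$ on each $\Eval T$ as
follows.  It is $\approx$ at $\unitT$ and $\intT$, the total relation
at $\Vt\sigma$, componentwise at products, and the same at $\U\ctau$
as at $\ctau$.  Functions are related if they send related arguments
to related results.  Two observers $k,k'$ at $\F\sigma$ \emph{match}
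if $a\sim a'$ implies $k(\upc a)\approx k'(\upc a')$.  We put
$Q\sim Q'$ if $k(Q)\approx k'(Q')$ for all matching $k,k'$.

\begin{lemma}
  \label{lem:sim}
  Let $M$ be a term of the sublanguage under consideration.  If
  $\rho(x)\sim\rho'(x)$ for all $x$ free in $M$, then
  $\Eval M\rho\sim\Eval M\rho'$.
\end{lemma}
\begin{proof}
  By induction on types, $\sim$ is closed under directed suprema and
  contains $(\bot,\bot)$.  For the second language, it contains all
  pairs with a component $\bot$.  We now use induction on $M$.  These
  properties settle $\rec$.  They also settle $\kw{ifz}$ and
  sequencing, unless both sides take the same branch, and then the
  induction hypothesis applies.

  There is nothing to check for terms of type $\Vt\sigma$.  Nor is
  there for $\bigcirc$, which only occurs in the second language,
  where $\approx$ is total on $\Sierp$.  For $\abort$ and $\owedge$,
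  observers preserve finite infima, and so does $\approx$ on $[0,1]$.
  This also covers $\kw{pifz}$, which only occurs in the first
  language, where the condition has the same value on both sides.  For
  $\pto MxN$, let $f=\Eval{x.N}\rho$ and $f'=\Eval{x.N}\rho'$.  If
  $k,k'$ match, then so do the observers $k\circ f^*$ and
  $k'\circ f'^*$, by the induction hypothesis on $N$.  Apply them to
  $\Eval M\rho\sim\Eval M\rho'$.  The other cases are immediate from
  the definition of $\sim$.
\end{proof}

\begin{proposition}
  \label{prop:failure}
  Each of the two sublanguages has ground terms $M,N$ such that
  $\thunk M\precsim\thunk N$ in that sublanguage, but
  $\Eval M\not\leq\Eval N$.
\end{proposition}
\begin{proof}
  Let $\kappa$ be the observer at $\F\unitT$ that maps $\bot$ to $0$,
  $\emptyset$ to $1$ and all other elements to $1/2$.  It matches
  itself.  So, if $G$ is the value of a ground term of the sublanguage
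  of type $\U(\sigma\to\F\unitT)$, Lemma~\ref{lem:sim} gives
  \begin{equation}
    \label{eq:kappa}
    \kappa(G(a))\approx\kappa(G(a')) \quad\text{whenever } a\sim a'.
  \end{equation}
  For $P:\F\unitT$, let $\kw{conv}(P)$ be $\pto Px\abort$ and let
  $\kw{empty}(P)$ be $\pto Px\Omega$, both of type $\F\unitT$.  These
  denote $\emptyset$ when $\Eval P\neq\bot$, resp.\ when
  $\Eval P=\emptyset$, and $\bot$ otherwise.

  For the first language, take $\sigma=\Vt\unitT$ and
  \[
    M=\lambda g.\,\kw{conv}((\force g)(\ret\tick)), \qquad
    N=\lambda g.\,\kw{conv}((\force g)\,\Omega).
  \]
  As $\delta_\top\sim0$, (\ref{eq:kappa}) implies
  $\Eval M(G)=\Eval N(G)$.  Let $G_0$ be the value of
  $\lambda y.\,((\tester{1/2}\produce y);\abort)$.

  For the second language, take $\sigma=\unitT$ and
  \begin{align*}
    M&=\lambda g.\,\kw{conv}((\force g)\,\Omega)\owedge
       \kw{empty}((\force g)\,\tick), \\
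    N&=\lambda g.\,\kw{empty}((\force g)\,\Omega).
  \end{align*}
  If $\Eval M(G)\neq\bot$, then $G(\bot)\neq\bot$ and
  $G(\top)=\emptyset$.  As $\bot\sim\top$, (\ref{eq:kappa}) then
  forces $G(\bot)=\emptyset$, so $\Eval N(G)$ is the top element.  Let
  $G_0$ be the value of
  $\lambda y.\,\pifz{(y;\underline0)}\abort{(\produce\tick)}$.

  In both cases, $\Eval M(G)\leq\Eval N(G)$ for every $G$ definable in
  the sublanguage.  Every context at the type of $\thunk M$ has the
  form $C[\hole P][\force\hole]$, so $\thunk M\precsim\thunk N$ by
  adequacy.  However, $\Eval M(G_0)=\emptyset$ and
  $\Eval N(G_0)=\bot$.
\end{proof}

In particular $\kw{pifz}$ is not definable in $\CBPV+\bigcirc$, since
the second map $G_0$ is not.  This and
Proposition~\ref{prop:failure} answer both parts of the first open
question of \cite{GL19}.

\section{Full Abstraction}
\label{sec:fa}

We return to the full language.  An element of $\Eval T$ is
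\emph{definable} if it is the value of a ground term.  The
\emph{contextual topology} on $\Eval T$ is generated by the sets
\[
  [C>r]=\{a\mid k_C(a)>r\} \qquad
  (C \text{ a context at } T,\ r\in\rat\cap(0,1)).
\]
These sets are Scott-open.  For a ground elementary context $E$, the
map $\Eval E$ is continuous for the contextual topologies, because
$\Eval E^{-1}[C>r]=[CE>r]$.

\begin{definition}
  Write $d\prec a$ if $d$ is definable and $\upc d$ is a neighborhood
  of $a$ in the contextual topology.  A type $T$ is \emph{describable}
  if every Scott-open neighborhood of every $a\in\Eval T$ contains
  some $d\prec a$.
\end{definition}

Note that $d\prec a$ implies $d\leq a$, and that $\bot\prec a$ always
holds.  We will show that all types are describable, using two simple
lemmas.  For a value type $\sigma$, say that a term $u:\unitT$ with at
most one free variable $x_\sigma$ \emph{defines} the open set
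$U=\{a\mid\Eval{x.u}(a)=\top\}$.  Such sets are called
\emph{definable}.

\begin{lemma}
  \label{lem:opens}
  At a value type, definable sets are closed under finite unions and
  finite intersections.  If $d\prec a$, then $a\in U\subseteq\upc d$
  for some definable set $U$.
\end{lemma}
\begin{proof}
  The terms $\Omega$ and $\tick$ define the empty set and the whole
  space.  If $u$ and $v$ define $U$ and $V$, then $u;v$ defines
  $U\cap V$, and $\tester{1/4}\produce(\ret u\oplus\ret v)$ defines
  $U\cup V$.  By (\ref{eq:kC}), $\tester rC[x]$ defines $[C>r]$.  A
  contextual neighborhood of $a$ includes a finite intersection of
  such sets that contains $a$.
\end{proof}

\begin{lemma}
  \label{lem:lower}
  Let $T_1,\dots,T_n$ be describable, let $\varphi$ be a continuous
  map from $\prod_i\Eval{T_i}$ to a dcpo, and let $W$ be an open set
  containing $\varphi(a_1,\dots,a_n)$.  Then
  $\varphi(d_1,\dots,d_n)\in W$ for some
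  $d_1\prec a_1,\dots,d_n\prec a_n$.
\end{lemma}
\begin{proof}
  Replace the arguments one at a time.  With the others fixed, the
  values of the $i$th argument that give a result in $W$ form an open
  neighborhood of $a_i$.
\end{proof}

\subsection{Base, Thunk and Product Types}

\begin{proposition}
  \label{prop:easy}
  The types $\unitT$ and $\intT$ are describable.  If $\ctau$,
  $\sigma$ and $\tau$ are describable, then so are $\U\ctau$ and
  $\sigma\times\tau$.
\end{proposition}
\begin{proof}
  At $\unitT$ and $\intT$, we have $a\prec a$ for all $a$.  Indeed,
  all elements are definable, and $\{\top\}=[C>1/2]$ for
  $C=[\produce\ret\hole]$.  Also
  $\{n\}=[C\,[\ifz\hole\tick\Omega]\,E\cdots E>1/2]$, with $|n|$
  copies of $E=[\pred\hole]$ if $n\geq0$, and of $E=[\suc\hole]$
  otherwise.

  If $d\prec a$ at $\ctau$, then $d\prec a$ at $\U\ctau$, because
  $\thunk$ and $[\force\hole]$ denote identity maps.  If
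  $(a_1,a_2)\in W$ with $W$ open, Lemma~\ref{lem:lower} gives
  $(d_1,d_2)\in W$ with $d_i\prec a_i$.  The pair is definable, and
  the projections $\Eval{[\pi_i\hole]}$ are contextually continuous,
  so $(d_1,d_2)\prec(a_1,a_2)$.
\end{proof}

\subsection{Function Types}

\begin{proposition}
  \label{prop:fun}
  If $\sigma$ and $\ctau$ are describable, then so is $\sigma\to\ctau$.
\end{proposition}
\begin{proof}
  Let $W$ be an open neighborhood of $f$.  Consider the triples
  $(U,d,e)$ where $d\in\Eval\sigma$ is definable, $U\subseteq\upc d$
  is a definable set, and $e\prec f(d)$.  The map $U\searrow e$, equal
  to $e$ on $U$ and to $\bot$ elsewhere, is continuous and below $f$.
  These maps have supremum $f$.  Indeed, given $a$ and an open
  neighborhood $V$ of $f(a)$, choose $d\prec a$ in $f^{-1}(V)$, then a
  definable $U$ with $a\in U\subseteq\upc d$, then $e\prec f(d)$ in
  $V$; we get $(U\searrow e)(a)\in V$.  Hence $W$ contains a finite
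  supremum
  \[
    s=\bigvee_{i=1}^n(U_i\searrow e_i)
  \]
  coming from such triples $(U_i,d_i,e_i)$.  If $g(d_i)\geq e_i$ for
  all $i$, then $g\geq s$.  Evaluation at $d_i$ is the denotation of a
  ground context $[\hole N]$, and $e_i\prec f(d_i)$.  So $\upc s$ is a
  contextual neighborhood of $f$.  It remains to find a definable
  element of $W$ below $s$.

  Let $u_i$ define $U_i$, all with the same variable $x$, and take a
  variable $y_I:\U\ctau$ for each $I\subseteq\{1,\dots,n\}$.  Define a
  tree of terms $t_{i,I}:\ctau$, for $I\subseteq\{1,\dots,i\}$, by
  \[
    t_{n,I}=\force y_I, \qquad
    t_{i-1,I}=\pifz{(u_i;\underline0)}{t_{i,I\cup\{i\}}}{t_{i,I}}.
  \]
  The $i$th conditional returns its first branch if the value of $x$
  is in $U_i$, and the infimum of both branches otherwise.  Therefore,
  when each $y_I$ has value $c_I$, the term
  $\lambda x.\,t_{0,\emptyset}$ denotes the map
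  \[
    \varphi(\vec c)\colon a\mapsto\bigwedge_{I\supseteq I(a)}c_I,
    \qquad\text{where } I(a)=\{i\mid a\in U_i\}.
  \]
  For $c_I=\bigvee_{i\in I}e_i$, this infimum is $c_{I(a)}=s(a)$, so
  $\varphi(\vec c)=s\in W$.  Lemma~\ref{lem:lower} gives definable
  elements $c'_I\leq c_I$ with $\varphi(\vec c\,')\in W$.  The map
  $\varphi(\vec c\,')$ is below $s$, and is defined by substituting
  thunks for the variables $y_I$.
\end{proof}

\subsection{Valuation Types}

\begin{proposition}
  \label{prop:V}
  If $\sigma$ is describable, then so is $\Vt\sigma$.
\end{proposition}
\begin{proof}
  Let $W$ be an open neighborhood of $\nu$.  By Jones's theorem, $W$
  contains some $\sum_{i=1}^nr_i\delta_{a_i}\leq\nu$ with all $r_i>0$.
  Staying in $W$, we lower each $r_i$ to a dyadic number $s_i$ with
  $0<s_i<r_i$.  By Lemma~\ref{lem:lower}, $W$ then contains some
  $\mu=\sum_is_i\delta_{d_i}$ with $d_i\prec a_i$.  If $s_i=m_i/2^m$
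  and $d_i=\Eval{M_i}$, then $\mu$ is defined by a complete binary
  $\oplus$-tree of depth $m$, with $m_i$ leaves $\ret M_i$ for each
  $i$, and $\Omega$ at the other leaves.

  Choose definable sets $U_i$ with $a_i\in U_i\subseteq\upc d_i$.  For
  $J\subseteq\{1,\dots,n\}$, put $U_J=\bigcup_{i\in J}U_i$ and
  $s_J=\sum_{i\in J}s_i$, and let
  \[
    O=\{\xi\mid\xi(U_J)>s_J\text{ for all }J\neq\emptyset\}.
  \]
  If $u$ defines $U_J$ and $C=[\produce\hole][\dobind x\hole{\ret u}]$,
  then $k_C(\xi)=\xi(U_J)$.  So $O$ is contextually open.  It contains
  $\nu$, since $\nu(U_J)\geq\sum_{i\in J}r_i$.  Finally, let
  $\xi\in O$, let $V$ be open, and let $J=\{i\mid d_i\in V\}$.  Then
  $U_J\subseteq V$, so $\mu(V)=s_J\leq\xi(U_J)\leq\xi(V)$.  Thus
  $O\subseteq\upc\mu$, and $\mu\prec\nu$.
\end{proof}

\subsection{$\F$ Types}

\begin{proposition}
  \label{prop:F}
  If $\sigma$ is describable, then so is $\F\sigma$.
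\end{proposition}
\begin{proof}
  Let $W$ be an open neighborhood of $Q$.  We may assume $Q\neq\bot$.
  Let $\mathcal D$ consist of the sets $D=\upc\{d_1,\dots,d_n\}$,
  $n\geq0$, with each $d_i\in\Eval\sigma$ definable, such that
  $Q\subseteq U\subseteq D$ for some definable set $U$.

  Every open set $V\supseteq Q$ includes a member of $\mathcal D$.
  Indeed, for each $a\in Q$, choose $d_a\prec a$ in $V$ and a
  definable $U_a$ with $a\in U_a\subseteq\upc d_a$.  Finitely many
  $U_a$ cover $Q$, and their union is definable.  In particular
  $\mathcal D$ is non-empty.  Taking for $V$ the intersection of the
  sets $U$ attached to two members shows that $\mathcal D$ is
  directed.  Since $Q$ is the intersection of its open neighborhoods,
  $Q=\bigcap\mathcal D=\sup\mathcal D$.

  Hence $W$ contains some $D\in\mathcal D$, with $d_i$ and $U$ as
  above.  If $d_i=\Eval{M_i}$, then $D$ is the value of
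  $\abort\owedge\produce M_1\owedge\cdots\owedge\produce M_n$.  Let
  $u$ define $U$, and let $C=[\hole][\pto\hole x{\produce\ret u}]$.
  Then $k_C(Q')$ is $1$ if $Q'\neq\bot$ and $Q'\subseteq U$, and is
  $0$ otherwise.  So $[C>1/2]$ contains $Q$, and all its elements are
  subsets of $D$, that is, lie above $D$.  Thus $D\prec Q$.
\end{proof}

\subsection{Full Abstraction}

\begin{theorem}[Full abstraction {\cite{GL19}}]
  \label{thm:fa}
  Let $M$ and $N$ be ground terms of $\CBPV+\kw{pifz}+\bigcirc$, of
  the same value type $\tau$.  Then
  \[
    M\precsim^{app}_\tau N
    \quad\Longleftrightarrow\quad M\precsim_\tau N
    \quad\Longleftrightarrow\quad \Eval M\leq\Eval N.
  \]
\end{theorem}
\begin{proof}
  By adequacy, $\Pr([\hole]\cdot PM)=h^*(\Eval P(\Eval M))$ for every
  ground $P:\tau\to\FV$.  This is monotonic in $\Eval M$, so
  $\Eval M\leq\Eval N$ implies $M\precsim^{app}_\tau N$.

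  For $P=\lambda x.\,C[x]$, the same quantity equals
  $k_C(\Eval M)=\Pr(C\cdot M)$, by (\ref{eq:kC}) and adequacy, and
  likewise for $N$.  So $M\precsim^{app}_\tau N$ implies
  $M\precsim_\tau N$.

  Finally, assume $M\precsim_\tau N$.  By adequacy,
  $k_C(\Eval M)\leq k_C(\Eval N)$ for all $C$, so every contextual
  neighborhood of $\Eval M$ contains $\Eval N$.  By
  Propositions~\ref{prop:easy}--\ref{prop:F} and induction on types,
  $\tau$ is describable.  Every Scott-open set $W$ that contains
  $\Eval M$ therefore contains some $d\prec\Eval M$, and then
  $\Eval N\in\upc d\subseteq W$.  Hence $\Eval M\leq\Eval N$.
\end{proof}

\section{Conclusion and Open Problems}
\label{sec:conclusion}

The proof comes down to two facts about the observers $k_C$: they
compute termination probabilities, and they generate the Scott
topology.  It also locates the roles of the two extra primitives.
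Testers turn the sets $[C>r]$ and their finite unions into terms of
type $\unitT$ (Lemma~\ref{lem:opens}).  Parallel if is used once, in
the tree of Proposition~\ref{prop:fun}.  By
Proposition~\ref{prop:failure}, neither can be dropped.

We have not addressed the other two questions of \cite{GL19}.  One is
whether binary supremum is definable at $\F$ types.  The other is
whether $\abort$ can be removed, with bounded-complete domains in
place of lattices.  Our argument does not directly extend to that
setting, since the suprema $\bigvee_{i\in I}e_i$ at the leaves of the
tree need not exist there.

\end{document}
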